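\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\tp}{{}^{t}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[The double Hessian quintic]{The double Hessian quintic and the complement of the universal quadric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hosono and Takagi proved that the Hessian quintic of a regular linear system
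of quadrics in $\mP^4$ is doubly covered by a Calabi-Yau threefold $Y$ of
degree $10$ with Hodge numbers $(1,26)$. We give a short proof of their
theorem. The complement of the universal quadric is an affine bundle over
$\mP^4$, and this forces the covering involution to act trivially on
$H^*(Y,\mZ[\frac12])$. Both the Euler number and the Picard group of $Y$
follow from this fact.
\end{abstract}

\maketitle

\section{{\bf Introduction}}

A four dimensional linear system $P$ of quadrics in $\mP^4$ gives rise to two
threefolds. One is the Reye congruence $X$, formed by the lines that lie on a
net of quadrics of $P$. The other is the Hessian quintic $H\subset P$, formed
by the singular quadrics. From the mirror family of $X$, Hosono and Takagi
predicted a Calabi-Yau threefold $Y$ with $\Pic Y=\mZ M$ and
\[
M^3=10,\quad c_2(Y)\cdot M=40,\quad e(Y)=-50,\quad
h^{1,1}(Y)=1,\quad h^{2,1}(Y)=26 .
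\]
Their main theorem \cite[Theorem 3.14]{HT1} realizes $Y$, for every regular
$P$, as a double cover of $H$ branched along a curve $C$. Here we reprove
this theorem. The main point is that $Y$ and $H$ have the same cohomology
once $2$ is inverted.

The proof in \cite{HT1} determines the singularities of $H$ by means of
terminalizations, flops and Wilson's theorem on primitive contractions. It
then uses the Harris-Tu degree formula, Kawamata-Viehweg vanishing on a
fourfold, a singular Riemann-Roch theorem and, for the Picard number, a count
of moduli. A second proof \cite[Proposition 4.3.4]{HT2} finds the Hodge
numbers from the tangent cohomology of a conic bundle over $Y$, and shows
that $Y$ is simply connected by embedding it in a Fano fourfold. For general
$P$, the group $H^2(Y,\mZ)$ can also be obtained by the method of Ottem and
Rennemo \cite{OR}, shortened by Koll\'ar \cite{Ko}. One computes the low
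degree cohomology of the smooth part of the $13$-dimensional double
symmetroid and applies a Lefschetz theorem for non-compact varieties. The
Euler number must then be found separately.

In Section 2, we write down equations for $Y$, and read off its smoothness
and the numbers $h^i(\sO_Y)$, $M^3$ and $c_2(Y)\cdot M$. The techniques of
this section are known. The use of the cokernel and the adjugate of a
symmetric matrix goes back to Catanese \cite{Ca} (see also \cite{Be2}), and
the local model of the covering appears in \cite{OG,DK,Ko}. The resolution
$U$ of $H$ is the one used in \cite{HT1}. We include all the proofs, since
each takes a few lines.

In Section 3, we show that the covering involution acts trivially on
$H^*(Y,\mZ[\frac12])$. The idea comes from the theory of Prym varieties
\cite{Ty,Be1}, which compares the anti-invariant cohomology of the double
cover of a discriminant with the cohomology of the base locus of the
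quadrics. Nagel \cite{Na} has extended that comparison, with rational
coefficients, to linear systems of any dimension. Our observation is that the
case of an {\it empty} base locus is exactly what the theorem needs, and that
this case has a short direct proof over $\mZ[\frac12]$, using the complement
of the universal quadric. The Euler number and the integral Picard group are
then immediate, without any prior knowledge of the degree, the genus or the
connectedness of $C$. In Section 4, we recover these properties of $C$ as a
by-product.

The result is stated as Theorem \ref{thm:main}. Besides elementary algebraic
geometry, its proof uses the Lefschetz theorem for one smooth complete
intersection, the Riemann-Roch formula, Poincar\'e duality and one Leray
spectral sequence with two rows. It depends on no result of the papers quoted
above. We work over $\mC$, and call a smooth connected projective threefold
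{\it Calabi-Yau} if $K\sim0$ and $h^1(\sO)=h^2(\sO)=0$.

\section{{\bf The Hessian quintic and its double covering}}

\noindent
{\bf (2-1)} {\it Regular linear systems}:
Set $V=\mC^5$. Let $A_1,\dots,A_5$ be linearly independent symmetric
$5\times5$ matrices, regarded as quadratic forms on $V$. We write
$A(y)=\sum y_iA_i$, and denote by $P\cong\mP^4$ the linear system with
coordinates $[y]$. Throughout, we assume that $P$ is {\it regular}, that
is:\footnote{In \cite[(2-1)]{HT1}, condition (ii) is worded for a line equal
to a vertex. It is applied there to lines contained in a vertex (proof of
Proposition 2.1), and is stated for such lines in \cite[\S2.4]{HT3}. Given
(i), it expresses the smoothness of the Reye congruence.}
\begin{enumerate}[(i)]
\item $P$ has no base point in $\mP(V)$;
\item if a line lies in the vertex of a member of $P$, then the members of
$P$ containing this line form a pencil.
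\end{enumerate}
Let $H=\{\det A(y)=0\}\subset P$. Let $C\subset H$ be the locus where $A(y)$
has rank at most $3$, and put $H^\circ=H\setminus C$.

\begin{lemma}\label{lem:span}
Let $[y]\in H$ and $K=\ker A(y)$. Then $\dim K\le2$, and the restrictions
$A_i|_K$ span $\Sym^2K^*$.
\end{lemma}

\begin{proof}
By (i) and (ii) respectively, the $A_i|_{K'}$ span $\Sym^2K'^*$ for every
subspace $K'\subset K$ of dimension $1$ or $2$. Suppose that $K$ contains a
subspace $K''$ of dimension $3$. Since $A(y)|_{K''}=0$, the $A_i|_{K''}$ span
at most four of the six dimensions of $\Sym^2K''^*$. Their annihilator in
$\Sym^2K''$ has dimension at least $2$, so it contains a non-zero tensor of
determinant zero. This tensor lies in $\Sym^2K'$ for some two dimensional
$K'\subset K''$, which is a contradiction.
\end{proof}

\vskip0.3cm
\noindent
{\bf (2-2)} {\it Equations of the covering}:
The total space of the bundle $V\otimes\sO_P(2)$ consists of the pairs
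$(y,w)\in(\mC^5\setminus0)\times V$ modulo
$(y,w)\sim(\lambda y,\lambda^2w)$. We define a closed subscheme of it by
\begin{equation}\label{eq:Y}
Y:\qquad A(y)\,w=0,\qquad w\,\tp w=\adj A(y),
\end{equation}
where $\adj$ denotes the adjugate matrix. These equations imply
$\det A(y)=0$, and express each $w_i^2$ as a polynomial in $y$. Hence the
projection is a finite morphism $\rho\colon Y\to H$, the scheme $Y$ is
projective, and $M=\rho^*\sO_H(1)$ is ample. We set $\iota(y,w)=(y,-w)$ and
$Y^\circ=\rho^{-1}(H^\circ)$. Note that, for an invertible matrix $g$, the
equations (\ref{eq:Y}) are preserved by the substitution
\begin{equation}\label{eq:subst}
A\mapsto\tp g\,A\,g,\qquad w\mapsto\adj(g)\,w .
\end{equation}

\begin{proposition}\label{prop:smooth}
$Y$ is smooth of pure dimension three, $H=Y/\langle\iota\rangle$ and
$K_Y\sim0$. The involution $\iota$ is free on $Y^\circ$, and its fixed locus
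$Y\setminus Y^\circ\cong C$ is smooth of pure codimension two.
\end{proposition}

\begin{proof}
Fix a point $[y_0]\in H$, and let $r$ and $K$ be the rank and the kernel of
$A(y_0)$. Choose a basis of $V$ whose last $5-r$ vectors span $K$, and write
$A=\left(\begin{smallmatrix}A'&A''\\ \tp A''&A'''\end{smallmatrix}\right)$
accordingly. In an analytic neighborhood of $[y_0]$ in an affine chart of
$P$, completing squares gives a substitution (\ref{eq:subst}), with $g$
holomorphic, that turns $A$ into
\[
I_r\oplus B,\qquad B=A'''-\tp A''(A')^{-1}A'' .
\]
Since $A''(y_0)=0$, the matrices $B$ and $A'''=A|_K$ have the same
differential at $y_0$. By Lemma \ref{lem:span}, $r$ is $3$ or $4$, and the
entries $B_{ij}$ $(i\le j)$ are part of a system of local coordinates on $P$.

If $r=4$, write $B=(a)$. Then $H$ is given by $a=0$, and (\ref{eq:Y}) becomes
\[
a=0,\qquad w=\tp(0,0,0,0,u),\qquad u^2=1 .
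\]
If $r=3$, write $B=\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$
and take coordinates $a,b,c,t$. Then $H$ is given by $ac=b^2$ and $C$ by
$a=b=c=0$, and (\ref{eq:Y}) becomes
\begin{equation}\label{eq:local}
w=\tp(0,0,0,u,v),\qquad (a,b,c)=(v^2,-uv,u^2).
\end{equation}
Thus $u,v,t$ are coordinates on $Y$, and $\rho$ is the quotient by
$(u,v,t)\mapsto(-u,-v,t)$.

This proves everything except $K_Y\sim0$. As $H$ is a quintic in $\mP^4$, the
canonical bundle is trivial on $H^\circ$, hence on its \'etale cover
$Y^\circ$, hence on $Y$.
\end{proof}

We write $\rho_*\sO_Y=\sO_H\oplus\sF$, where $\sF$ is the anti-invariant part.

\begin{proposition}\label{prop:CY}
$Y$ is a Calabi-Yau threefold with $M^3=10$ and $c_2(Y)\cdot M=40$.
\end{proposition}

\begin{proof}
We claim that the following sequence is exact:
\[
0\to\sO_P(-3)^{\oplus5}\xrightarrow{\;A\;}\sO_P(-2)^{\oplus5}
\xrightarrow{\;\tp w\;}\sF\to0 .
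\]
By (\ref{eq:Y}), the $w_i$ generate $\sF$ and define a surjection
$\coker A\to\sF$. Away from $C$, both sheaves are line bundles on $H^\circ$,
so the kernel is supported on $C$. But $\coker A$ has projective dimension
one on $P$, and therefore has no non-zero subsheaf supported in codimension
greater than one. This proves the claim.

It follows that $\sF$ and $\sF(1)$ have no cohomology. Hence
$h^i(\sO_Y)=h^i(\sO_H)=1,0,0,1$ for $i=0,1,2,3$, so that $Y$ is connected and
Calabi-Yau. Also $\chi(M)=\chi(\sO_H(1))=5$. Since $M^3=2\deg H=10$, the
Riemann-Roch formula $\chi(M)=\frac16M^3+\frac1{12}c_2(Y)\cdot M$ gives
$c_2(Y)\cdot M=40$.
\end{proof}

\vskip0.3cm
\noindent
{\bf (2-3)} {\it A resolution of $H$}:
Let $m$ and $h$ be the hyperplane classes of $P$ and $\mP(V)$, and consider
\[
U=\{([y],[x])\mid A(y)x=0\}\subset P\times\mP(V).
\]
The projection $U\to H$ is an isomorphism over $H^\circ$ and a $\mP^1$-bundle
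over $C$.

\begin{lemma}\label{lem:U}
$U$ is a smooth threefold with $e(U)=-100$, and $\Pic U$ is freely generated
by $\sO(1,0)$ and $\sO(0,1)$.
\end{lemma}

\begin{proof}
Suppose that the differentials of the five equations of $U$ are dependent at
a point $([y],[x])\in U$. Then some $z\ne0$ satisfies $\tp zA(y)=0$ and
$\tp zA_ix=0$ for all $i$. The non-zero tensor $zx\in\Sym^2\ker A(y)$ is thus
annihilated by all $A_i$, contrary to Lemma \ref{lem:span}. So $U$ is a
smooth three dimensional complete intersection of ample divisors, and
$\Pic(P\times\mP(V))\to\Pic U$ is an isomorphism by the Lefschetz theorem
\cite[\S3.1]{La}. Finally
\[
c(U)=\frac{(1+m)^5(1+h)^5}{(1+m+h)^5}=\Big(1+\frac{mh}{1+m+h}\Big)^5 ,
\]
so $c_3(U)=-5mh(m+h)$ and $e(U)=-5mh(m+h)^6=-5\binom63=-100$.
\end{proof}

From now on we regard $H^\circ$ as an open subset of $U$. The kernels of the
matrices $A(y)$ form the line bundle $\sO(0,-1)$ on $H^\circ$. Therefore
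\begin{equation}\label{eq:w}
\text{$w$ is a nowhere vanishing section of $\rho^*\sO(2,-1)$ on $Y^\circ$.}
\end{equation}

\begin{remark}\label{rem:same}
The covering of \cite{HT1} is $\Spec_H(\sO_H\oplus\sO_H(N_0))$, where $N_0$
is the Weil divisor class extending $\sO(2,-1)|_{H^\circ}$, and the product
is given by a trivialization of $\sO_H(2N_0)$. This covering is our $Y$.
Indeed, by (\ref{eq:w}), multiplication by $w$ identifies $\sF$ with
$\sO(2,-1)$ on $H^\circ$, and the product of $\rho_*\sO_Y$ trivializes
$\sF^{\otimes2}$ there. Both statements extend across $C$ to the
corresponding reflexive sheaves, because functions on $Y$ extend across the
codimension two subset $Y\setminus Y^\circ$. The trivialization is unique up
to a constant, which does not affect the isomorphism class of the algebra.
\end{remark}

\section{{\bf Topology of the double covering}}

\noindent
{\bf (3-1)} {\it The complement of the universal quadric}:
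In this subsection, sheaves are taken in the classical topology, and
(co)homology has coefficients in $\Lambda=\mZ[\frac12]$. We have
$\rho_*\Lambda=\Lambda_H\oplus\sL$, where $\sL$ is the anti-invariant part.
As a sheaf on $P$, $\sL$ is the extension by zero of a local system of rank
one on $H^\circ$. Since $\rho$ is finite,
\begin{equation}\label{eq:eigen}
H^*(Y)=H^*(H)\oplus H^*(P,\sL)
\end{equation}
is the decomposition into invariant and anti-invariant parts. To show that
the second summand vanishes, we use the complex $8$-fold
\[
T=\{([y],[x])\mid\tp xA(y)x\ne0\}\subset P\times\mP(V)
\]
and its first projection $f\colon T\to P$.

\begin{lemma}\label{lem:T}
$f_*\colon H_*(T)\to H_*(P)$ is an isomorphism.
\end{lemma}

\begin{proof}
By (i), the members of $P$ through any given point form a hyperplane of $P$.
Thus $T\to\mP(V)$ is a fiber bundle with fiber $\mC^4$, and
$H^*(T)=\Lambda[h]/(h^5)$. The section $\tp xA(y)x$ trivializes $\sO(1,2)$ on
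$T$, so $f^*m=-2h$. Since $2$ is a unit, $f^*$ is an isomorphism. The
homology groups are free of finite rank, so the dual map $f_*$ is an
isomorphism too.
\end{proof}

We use two standard properties of the direct images with compact supports
$R^qf_!\Lambda$ \cite[Chapter II]{KS}. They commute with base change, so that
the stalk at $[y]$ is the group $H^q_c(T_y)$ of the fiber $T_y$. Moreover,
$P$ being compact, there is a Leray spectral sequence
$H^p(P,R^qf_!\Lambda)\Rightarrow H^{p+q}_c(T)$.

\begin{lemma}\label{lem:R}
Integration along the fibers gives $R^8f_!\Lambda\cong\Lambda_P$. We have
$R^5f_!\Lambda\cong\sL$, and $R^qf_!\Lambda=0$ for $q\neq5,8$.
\end{lemma}

\begin{proof}
Let $A(y)$ have rank $r$, and choose an {\it orthonormal frame}, that is,
vectors $e_1,\dots,e_r\in V$ with $\tp e_iA(y)e_j=\delta_{ij}$. The fiber
$T_y$ is the quotient of the affine quadric $\{\tp xA(y)x=1\}$ by $\pm1$.
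This quadric deformation retracts, equivariantly, onto the unit sphere in the
real span of the $e_i$. Hence
\begin{equation}\label{eq:RP}
\mR\mP^{r-1}\to T_y,\qquad [s]\mapsto\big[\textstyle\sum s_ie_i\big]
\end{equation}
is a homotopy equivalence, and Poincar\'e duality gives
\[
H^q_c(T_y)\cong H_{8-q}(T_y)\cong H_{8-q}(\mR\mP^{r-1}).
\]
By Lemma \ref{lem:span}, $r$ is $3$, $4$ or $5$. Over $\Lambda$, the spaces
$\mR\mP^2$ and $\mR\mP^4$ have the homology of a point, and $\mR\mP^3$ has
that of a $3$-sphere. This proves the assertions for $q\ne5$, and shows that
the stalks of $R^5f_!\Lambda$ vanish outside $H^\circ$. Along $H^\circ$, the
local normal form $A=I_4\oplus(0)$ trivializes $f$. So $R^5f_!\Lambda$ is the
extension by zero of the local system on $H^\circ$ with stalks
$H_3(T_y)\cong\Lambda$.

It remains to identify this local system with $\sL$. We do so by showing that
the choice of $w$ orients $\mR\mP^3$. Let $(y,w)\in Y^\circ$, let
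$e_1,\dots,e_4$ be an orthonormal frame, and let $g$ be the invertible matrix
$(e_1,\dots,e_4,w)$. The substitution (\ref{eq:subst}) takes $A(y)$ to
$I_4\oplus(0)$ and $w$ to $\tp(0,0,0,0,\det g)$, so $\det g=\pm1$ by
(\ref{eq:Y}). The frames with $\det g=1$ form a connected space, isomorphic
to $SO(4,\mC)\times\mC^4$. Hence, for all these frames, (\ref{eq:RP}) sends
the fundamental class of $\mR\mP^3$ to the same generator
$\gamma(y,w)$ of $H_3(T_y)$.

Replacing $(y,w)$ by $(\lambda^2y,\lambda^4w)$ and $e_i$ by $\lambda^{-1}e_i$
changes neither $\det g$ nor the map (\ref{eq:RP}). Thus $\gamma$ is well
defined on $Y^\circ$. It is locally constant, since frames can locally be
chosen continuously. Replacing $w$ by $-w$ and $e_1$ by $-e_1$ preserves
$\det g$ and reverses the orientation of $\mR\mP^3$, so
$\gamma(y,-w)=-\gamma(y,w)$. The stalk of $\sL$ at $[y]$ consists of the odd
functions $\varphi\colon\{\pm w\}\to\Lambda$, and
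$\varphi\mapsto\varphi(w)\gamma(y,w)$ is the required isomorphism.
\end{proof}

\begin{proposition}\label{prop:key}
The involution $\iota$ acts trivially on $H^*(Y,\Lambda)$, and
$H^*(Y,\Lambda)\cong H^*(H,\Lambda)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:R}, the Leray spectral sequence has two non-zero rows, and
amounts to a long exact sequence
\[
\cdots\to H^{k-5}(P,\sL)\to H^k_c(T)\to H^{k-8}(P)\to H^{k-4}(P,\sL)
\to\cdots .
\]
The middle arrow is integration along the fibers, which Poincar\'e duality
identifies with $f_*\colon H_{16-k}(T)\to H_{16-k}(P)$. By Lemma
\ref{lem:T}, it is an isomorphism for every $k$. Hence $H^*(P,\sL)=0$, and we
conclude by (\ref{eq:eigen}).
\end{proof}

\vskip0.3cm
\noindent
{\bf (3-2)} {\it The Euler number and the Picard group}:
We now combine Proposition \ref{prop:key} with Lemma \ref{lem:U}.

\begin{proposition}\label{prop:euler}
$e(Y)=e(H)=e(C)=-50$.
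\end{proposition}

\begin{proof}
The descriptions of $Y\to H$ and $U\to H$ over $H^\circ$ and over $C$ give
\[
e(Y)=2e(H)-e(C),\qquad -100=e(U)=e(H)+e(C).
\]
Since $e(Y)=e(H)$ by Proposition \ref{prop:key}, the assertion follows.
\end{proof}

\begin{proposition}\label{prop:pic}
$\Pic Y=\mZ M$.
\end{proposition}

\begin{proof}
First let $D$ be a line bundle with $\iota^*D\cong D$. The automorphisms of
$D$ are constants, so we may rescale this isomorphism to lift $\iota$ to an
involution of $D$. Then $D|_{Y^\circ}$ descends to $H^\circ$, and the
descended bundle extends to the smooth variety $U$. By Lemma \ref{lem:U},
$D|_{Y^\circ}\cong\rho^*\sO(i,j)$ for some integers $i,j$. By (\ref{eq:w}),
we get $D=(i+2j)M$ on $Y^\circ$, and hence on $Y$. Thus the invariant
subgroup of $\Pic Y$ is $\mZ M$, which has no torsion.

Now let $D\in\Pic Y$ be arbitrary. By Proposition \ref{prop:CY} and the
exponential sequence, $\Pic Y=H^2(Y,\mZ)$. So, by Proposition
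\ref{prop:key}, the anti-invariant class $D-\iota^*D$ is killed by a power of
$2$. If it were non-zero, some multiple of it would have order exactly $2$.
But an anti-invariant class of order $2$ is invariant, which contradicts the
first paragraph. Hence $D=\iota^*D$, and $D\in\mZ M$.
\end{proof}

In particular $h^{1,1}(Y)=1$, and $e(Y)=2(h^{1,1}(Y)-h^{2,1}(Y))$ gives
$h^{2,1}(Y)=26$. Together with Proposition \ref{prop:CY} and Remark
\ref{rem:same}, this completes the proof of the following.

\begin{theorem}[Hosono-Takagi]\label{thm:main}
For every regular four dimensional linear system of quadrics in $\mP^4$, the
covering $Y=\Spec_H(\sO_H\oplus\sO_H(N_0))$ is a smooth projective Calabi-Yau
threefold. Its Picard group is freely generated by the ample class $M$, and
\[
M^3=10,\quad c_2(Y)\cdot M=40,\quad e(Y)=-50,\quad
h^{1,1}(Y)=1,\quad h^{2,1}(Y)=26 .
\]
\end{theorem}

\section{{\bf The branch curve and discussions}}

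\noindent
{\bf (4-1)} {\it Genus and degree of $C$}:
In \cite{HT1}, the following description of $C$ is established first and is
used to compute $e(Y)$. Here it comes as a consequence.

\begin{proposition}
The smooth curve $C$ is connected, of genus $26$ and degree $20$.
\end{proposition}

\begin{proof}
Let $E\subset U$ be the $\mP^1$-bundle over $C$. On $U$ we have
$\adj A(y)=s\cdot x\,\tp x$ for a section $s$ of $\sO(4,-2)$, which does not
vanish on $H^\circ$. In the coordinates of (\ref{eq:local}), on the chart
$x=\tp(0,0,0,1,\xi)$, the equations of $U$ are $(a,b)=(c\xi^2,-c\xi)$, and
$s=c$. The other chart is symmetric. Thus $s$ vanishes simply along $E$, and
$[E]=4m-2h$.

The fibers of $E\to C$ are lines in $\mP(V)$. So each connected component of
$E$ has degree $-2$ on its own fibers and degree $0$ on those of the other
components, while $m$ has degree $0$ on all fibers. Hence $m$ and the
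components of $E$ are linearly independent in $\Pic U\cong\mZ^2$, and $C$ has
at most one component. Since $e(C)=-50$, it is non-empty of genus $26$.
Finally, $\deg C=mh\cdot[E]=mh(4m-2h)(m+h)^5=20$.
\end{proof}

\vskip0.3cm
\noindent
{\bf (4-2)} {\it Discussions}:
The number $26$ occurs twice in \cite{HT1}, as the genus of $C$ and as
$h^{2,1}(Y)$. Proposition \ref{prop:key} explains the coincidence: an
involution that acts trivially on rational cohomology has a fixed locus with
the same Euler number as the whole space.

Since we invert $2$, our argument does not detect the $2$-torsion in the
third cohomology that is studied in \cite{OR,Ko}. Likewise, Propositions
\ref{prop:CY} and \ref{prop:pic} give $H_1(Y,\mZ)=0$, but not the simple
connectedness proved in \cite{HT2}. These later results are not part of the
theorem of \cite{HT1}.

\end{document}
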